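\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\textup{(\arabic{enumi})}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\can}{\mathrm{can}}
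\DeclareMathOperator{\osc}{osc}

\title{\bfseries Simple random walks on random recursive Sierpinski gaskets: scaling limit and singularity of energy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the simple random walk on almost every planar random recursive Sierpinski gasket has a scaling limit. The rescaled effective resistances converge almost surely to the solution of a random renormalization equation, which is unique in a natural class. The energy measures of the limit are singular with respect to the volume measure. When levels with different resistance factors are mixed, they are also singular with respect to those of the canonical diffusion, so the limit is a new process. The results extend to higher dimensions under a combinatorial condition.
\end{abstract}

\section{Introduction}
Diffusions on fractals are meant to describe simple random walks on fine approximating graphs. On nested fractals, this description rests on the existence and uniqueness of a fixed point of a finite-dimensional renormalization map \cite{Li,Sa}, and it survives random conductances at the finest scale \cite{KK,Ku,CJQ}. The basic model with disorder at \emph{every} scale is the random recursive Sierpinski gasket, in which each cell picks its own subdivision rule. Hambly \cite{Ha} constructed a canonical diffusion on it by giving the cells conductances that make the approximating networks exactly compatible. This diffusion is the limit of the correspondingly weighted walks \cite[Section~8.4]{No}. Hino and Yasui \cite{HY} proved that its energy measures are singular with respect to product measures, which took the theory of \cite{Kus,Hi,KM} beyond self-similarity and uniform heat kernel estimates. The weights in this construction, however, differ from cell to cell by exponentially large factors. With unit conductances the networks are not compatible, and renormalization becomes a nonlinear recursion for random matrices. To our knowledge, no scaling limit of the simple random walk itself was known.

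In this paper, we establish this limit. In the plane, we allow any finite family of subdivision rules that retain the corners and are connected, and any distribution on them that is invariant under rotation. The individual rules need not be symmetric, and the disorder need not be weak. We also prove singularity of the energy measures of the limit, and deduce that it is in general not a time change of the canonical diffusion.

The closest earlier results concern two simpler kinds of recursion. Khristoforov, Kleptsyn, and Triestino \cite{KKT} constructed stationary random \emph{metrics} on hierarchical graphs and on the gasket. Neroli \cite{Ne1,Ne3}, answering a question of Hambly and Kumagai \cite{HK}, studied unit resistances on critical percolation clusters of hierarchical lattices and proved their convergence after normalization. There a cell has two terminals, so its resistance is a scalar. With three or more terminals, one must also exclude degenerate anisotropy and control the directions that harmonic functions select. Our main tools are a cutting argument, which gives tightness, and a resampling estimate, which shows that energy cannot concentrate on rare cells. The plan of comparing two solutions and improving the comparison constants comes from the uniqueness proofs in \cite{BBKT,GM}. The observation that a nonnegative difference of local forms is Markovian, of which we use an approximate version, is from \cite{BBKT}. As in \cite{Hi,HY}, singularity is detected by Hellinger sums on a shift space.

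Section~2 describes the model and states three theorems. Section~3 collects estimates for random networks, and Section~4 derives the theorems from them. Section~5 comments on the scope of the method.

\section{Framework and statement of theorems}
Let $d\ge2$, and let $\Delta\subset\R^d$ be a regular simplex with vertex set $V_0=\{p_0,\dots,p_d\}$. For an integer $\nu\ge2$ and $y\in\Z_+^{d+1}$ with $\sum_iy_i=\nu-1$, put $\psi_y(z)=\nu^{-1}(z+\sum_iy_ip_i)$. We call $\psi_y(\Delta)$ a \emph{cell of level $\nu$}. Two distinct cells of level $\nu$ are disjoint or meet in one common vertex. The point $p_i$ lies only in the \emph{corner cell} $y=(\nu-1)e_i$, which contains no other point of $V_0$. This corner cell has $d$ neighbors, $y=(\nu-2)e_i+e_j$ with $j\ne i$, and they meet one another.

A \emph{pattern} is a set of cells of one level that includes the corner cells and has connected union. It is \emph{full} if it includes all cells of that level; we identify a full pattern with its level. Fix a finite set $T$ of patterns and a probability measure on $T$ with full support. Let $N$ and $\bar N$ be the maximal and the mean number of cells in a pattern.

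Let $L=\{L_w\}$ be i.i.d.\ patterns with this law, indexed by the finite words whose letters are cells of patterns in $T$. Set
\[
W_0=\{\emptyset\},\qquad W_{n+1}=\{wy\mid w\in W_n,\ y\in L_w\},\qquad \psi_{w_1\cdots w_n}=\psi_{w_1}\circ\dots\circ\psi_{w_n},
\]
\[
V_n=\bigcup_{w\in W_n}\psi_w(V_0),\qquad V_*=\bigcup_{n}V_n,\qquad K=\bigcap_n\bigcup_{w\in W_n}\psi_w(\Delta).
\]
The set $K$ is the \emph{random recursive Sierpinski gasket}. The graph $G_n$ has vertex set $V_n$, and two distinct vertices are adjacent if they lie in the same set $\psi_w(V_0)$, $w\in W_n$. By the \emph{first $k$ generations} we mean the patterns $L_w$ with $w\in W_j$, $j<k$. A superscript $w$ on an object means that it is built from the shifted family $L^w=\{L_{wv}\}_v$. We write $l(V)$ for the real functions on $V$, and $f_w=f\circ\psi_w|_{V_0}$.

Let $\D$ be the set of quadratic forms $X(x)=\sum_{\{p,q\}}c_{pq}(x(p)-x(q))^2$ on $l(V_0)$ that have $c_{pq}\ge0$ and vanish only on constants. The associated bilinear form is $X(x,x')$. Let $Q\in\D$ be the form with all $c_{pq}=1$. For nonnegative forms $A,B$ that vanish on constants, put $\la A:B\ra=\sup A(x)/B(x)$, the supremum being over nonconstant $x$. Given forms $X^w\in\D$ for $w\in W_n$, the \emph{trace} of the resulting network is the element of $\D$ given by
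\begin{equation}\label{eq:trace}
x\mapsto\min\Bigl\{\sum_{w\in W_n}X^w(f_w)\Bigm| f\in l(V_n),\ f|_{V_0}=x\Bigr\}.
\end{equation}
Let $Q_n$ be the trace when every $X^w$ equals $Q$. It is the trace of $G_n$ with unit conductances.

The following two conditions are assumed throughout.
\begin{itemize}
\item[(S)] The law of the pattern is invariant under a group $\G$ of isometries of $\Delta$ that is transitive on $V_0$.
\item[(I)] For every nonempty proper subset $A$ of $V_0$, there are $k\ge0$, a choice of the first $k$ generations from $T$, and a set $U\subset V_k$ with $\#(U\cap V_0)=1$, such that for each $w\in W_k$, the set $\psi_w^{-1}(U)\cap V_0$ or its complement belongs to $\{\emptyset\}\cup\{\sigma A\mid\sigma\in\G\}$.
\end{itemize}
Condition (I) says that cuts of any one type can be assembled to cut off a single corner. Its role is similar to that of the absence of preserved relations in \cite{Sa}. \emph{For $d=2$ it always holds}, with $k=0$, because $A$ or its complement is a single point.

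A random element $X_0$ of $\D$ is \emph{admissible} if its law is $\G$-invariant and $\la X_0:Q\ra$ and $\la Q:X_0\ra$ have finite moments of all orders. We then denote by $X_n$ the trace \eqref{eq:trace} when the $X^w$ are independent copies of $X_0$, independent of the first $n$ generations. For a full pattern of level $\nu$, the trace of unit conductances is $r^{(\nu)}Q$ for a constant $r^{(\nu)}$, by symmetry.

\begin{theorem}\label{th:res}
\begin{enumerate}
\item There is a constant $\rho\in[1+1/d,\bar N-1]$ such that $\rho^nQ_n$ converges almost surely to an admissible form $Q_\infty$. The error is almost surely $O(n^{-\alpha})$ for every $\alpha$.
\item For every admissible $X_0$, there is a constant $c>0$ such that $\rho^nX_n\to cQ_\infty$ in probability. Moreover, $\rho'X_1$ has the law of $X_0$ if and only if $\rho'=\rho$ and $X_0$ has the law of a constant multiple of $Q_\infty$.
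\item If all patterns in $T$ are full, then $1/\E[r^{(L_\emptyset)}]\le\rho\le\E[1/r^{(L_\emptyset)}]$.
\end{enumerate}
\end{theorem}

For $f\in C(K)$, define
\[
\cE^{(k)}(f)=\rho^k\sum_{w\in W_k}Q^w_\infty(f_w),\qquad \cE(f)=\lim_{k\to\infty}\cE^{(k)}(f),\qquad \cF=\{f\in C(K)\mid\cE(f)<\infty\}.
\]
We shall see that $\cE^{(k)}(f)$ is nondecreasing in $k$. Let $\mu_n$ be the measure on $V_n$ given by $\mu_n(\{z\})=\bar N^{-n}\deg_{G_n}(z)/(d(d+1))$, and let $\xi^{(n)}$ be the discrete-time simple random walk on $G_n$.

\begin{theorem}\label{th:walk}
The following hold for almost every $L$.
\begin{enumerate}
\item The measures $\mu_n$ converge weakly to a finite measure $\mu$ with support $K$. The pair $(\cE,\cF)$ is a resistance form on $K$ and a strongly local regular Dirichlet form on $L^2(K,\mu)$. Its resistance metric $\mathcal R$ induces the Euclidean topology.
\item If $\mathcal R_n$ is $\rho^{-n}$ times the effective resistance of $G_n$, then $\sup_{V_n\times V_n}|\mathcal R_n-\mathcal R|\to0$.
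\item Whenever $z_n\in V_n$ and $z_n\to z$, the process $\bigl(\xi^{(n)}_{\lfloor d(d+1)(\rho\bar N)^nt\rfloor}\bigr)_{t\ge0}$ started at $z_n$ converges in law in $D([0,\infty),\R^d)$ to the diffusion associated with $(\cE,\cF)$ on $L^2(K,\mu)$ started at $z$.
\end{enumerate}
\end{theorem}

The energy measure of $f\in\cF$ is determined by $\int g\,d\mu_{\la f\ra}=2\cE(f,fg)-\cE(f^2,g)$ for $g\in\cF$. If all patterns are full, we can compare it with two objects studied in \cite{Ha,HY}. The first is the canonical form $(\cE^\can,\cF^\can)$, defined in the same way as $(\cE,\cF)$ with $r_w^{-1}Q$ in place of $\rho^kQ_\infty^w$. Here $r_w$ is the product of $r^{(L_v)}$ over the proper prefixes $v$ of $w$. The second is the product measure $\mu_q$, which gives mass $q_{w_1}\cdots q_{w_n}$ to the part of $K$ coded by $w\in W_n$. Here $q$ assigns a strictly positive probability vector to the cells of each level in $T$.

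\begin{theorem}\label{th:sing}
\begin{enumerate}
\item Almost surely, $\mu_{\la f\ra}\perp\mu$ for all $f\in\cF$.
\item Suppose that all patterns in $T$ are full and that $r^{(\nu)}$ is not constant on $T$. Almost surely, $\mu_{\la f\ra}\perp\mu^\can_{\la g\ra}$ for all $f\in\cF$ and $g\in\cF^\can$. For each $q$, almost surely, $\mu_{\la f\ra}\perp\mu_q$ for all $f\in\cF$.
\end{enumerate}
\end{theorem}
Time changes preserve energy measures. In case (2), therefore, the limit of the simple random walk is not a time change of the canonical diffusion.

\begin{example}
Let $d=2$, and let $T$ be any finite set of levels with any distribution. This is the model of \cite{Ha,HY}, and (S) and (I) hold. For $T=\{2,3\}$ we have $r^{(2)}=3/5$ and $r^{(3)}=7/15$, so Theorem~\ref{th:sing}(2) applies. With equal probabilities, $15/8\le\rho\le40/21$.
\end{example}

\begin{example}
Let $d=2$ and $\nu\ge3$. Delete each non-corner cell of level $\nu$ independently with a fixed probability, and condition the remaining union to be connected. Then (S) and (I) hold, although the individual patterns need not have any symmetry.
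\end{example}

\begin{example}
Let $d\ge3$, and let $T$ be a finite set of levels containing $2$ and $3$. Then (S) holds with the full symmetric group. To check (I), let $a=\#A\ge2$. At level $2$, take the set consisting of $p_0$, $p_1$, and the midpoints of $p_ip_j$ for $0\le i<j\le a$, $(i,j)\ne(0,1)$. It meets each cell in $0$ or $a$ points, and meets $V_0$ in two points. At level $3$, take the points $(x_0p_0+x_1p_1+x_2p_2)/3$ with
\[
(x_0,x_1,x_2)\in\{(3,0,0),(2,1,0),(1,1,1),(1,0,2),(0,1,2)\}.
\]
This set meets each cell in $0$ or $2$ points, and meets $V_0$ in one point. Inserting the first configuration into the second gives (I) with $k=2$.
\end{example}

\section{Preliminary lemmas}
In this section, $(X_0,Y_0)$ is a pair of admissible forms whose joint law is $\G$-invariant. Constants $C,c$ may depend on this law, on the law of the pattern, and on exponents $s,\alpha\ge1$. They do not depend on heights or depths. We write $\|\cdot\|_s$ for the norm of $L^s(\P)$, and put $\theta=d/(d+1)$.

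For $X\in\D$, let $R(X)=\sup_x(\osc x)^2/X(x)$, where $\osc x=\max x-\min x$. This is the largest effective resistance between two points of $V_0$. We have
\begin{equation}\label{eq:basic}
\begin{gathered}
(\osc x)^2\le Q(x)\le(d+1)^2(\osc x)^2,\qquad X(\one_p)\ge1/R(X),\\
\la X:Q\ra\le\sum_{p\in V_0}X(\one_p),\qquad \la Q:X\ra\le(d+1)^2R(X).
\end{gathered}
\end{equation}

The \emph{network of height $n$} consists of the first $n$ generations and of independent copies of $(X_0,Y_0)$ placed at the words of $W_n$, which we call leaves. Its traces $(X_n,Y_n)$ again have a $\G$-invariant law. A word $w\in W_k$ has \emph{height} $n-k$. Given the first $k$ generations, the subnetworks below these words are independent copies of the network of height $n-k$. Quantities attached to them carry a superscript $w$; in particular, their traces are $X^w$ and $Y^w$.

For $x\in l(V_0)$, let $h\in l(V_n)$ be the minimizer defining $X_n(x)$. It depends linearly on $x$, and its restriction to each subnetwork is again a minimizer. Call $\cC$ a \emph{section} if it is a set of words in $W_0\cup\dots\cup W_n$ containing exactly one prefix of each leaf. The Dirichlet principle gives
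\begin{gather}
X_n(x)=\sum_{w\in\cC}X^w(h_w),\qquad Y_n(x)\le\sum_{w\in\cC}Y^w(h_w),\label{eq:section}\\
X_n(x)=\sum_{w\in W_k}X^w(h_w,g_w)\qquad\text{for } g\in l(V_k)\text{ with }g|_{V_0}=x.\label{eq:orth}
\end{gather}

We begin with a percolation estimate. Let $\cA$ be a random family of subsets of $V_0$ that contains $\emptyset$, is closed under complements, and has a $\G$-invariant law. Give each $w\in W_k$ an independent copy $\cA^w$. We say that $p\in V_0$ is \emph{isolated} by $U\subset V_k$ if $U\cap V_0=\{p\}$ and $\psi_w^{-1}(U)\cap V_0\in\cA^w$ for all $w\in W_k$. Let $u_k$ be the probability that no such $U$ exists. By (S), it does not depend on $p$.

\begin{lemma}\label{lem:cut}
For each $\eta>0$ there is $k_0$ with the following property. If $\P(A\in\cA)\ge\eta$ for some nonempty proper subset $A$ of $V_0$, then $u_k\le\exp(-2^{k-k_0})$ for all $k\ge k_0$.
\end{lemma}
\begin{proof}
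At depth $k+1$, the point $p$ is isolated if it is isolated within its corner cell. It is also isolated if, within each neighbor of that cell, the vertex shared with the corner cell is isolated: take the union of these isolating sets and all vertices in the corner cell. Given $L_\emptyset$, the two events are independent, and there are at most $d$ neighbors. Hence
\[
u_{k+1}\le u_k\bigl(1-(1-u_k)^d\bigr).
\]
By (I) and $\G$-invariance, $u_{k'}\le1-\eta'$ for some $k'$ and $\eta'>0$ depending only on $\eta$. From then on $u_{k+1}\le(1-\eta'^d)u_k$, so $du_{k_0}\le e^{-1}$ for some $k_0$. Finally, $du_{k+1}\le(du_k)^2$.
\end{proof}

Define $\kappa_n=\E[X_n(\one_p)]$, which does not depend on $p$, and
\[
\Theta_n=\max\{\la X_n:\kappa_nQ\ra,\la\kappa_nQ:X_n\ra\}\ge1.
\]

\begin{lemma}\label{lem:tight}
We have $c\kappa_n\le\kappa_{n+1}\le\theta\kappa_n$, and $\sup_n\|\Theta_n\|_s<\infty$ for every $s\ge1$.
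\end{lemma}
\begin{proof}
Put $\chi_n=X_n(\one_p)$. Use the test function on $V_1$ that equals $1$ at $p$, equals $t$ at the other vertices of the corner cell, and vanishes elsewhere. It gives
\[
\chi_{n+1}\le(1-t)^2\chi^{(0)}+t^2(\chi^{(1)}+\dots+\chi^{(d)}),
\]
where the $\chi^{(i)}$ are independent copies of $\chi_n$. The choice $t=1/(d+1)$ yields $\kappa_{n+1}\le\theta\kappa_n$. Taking $t=1$ if $\chi^{(1)},\dots,\chi^{(d)}\le\tau$, and $t=0$ otherwise, we obtain
\begin{equation}\label{eq:chi}
\|\chi_{n+1}\|_s\le d\tau+\bigl(d\,\P(\chi_n>\tau)\bigr)^{1/s}\|\chi_n\|_s\qquad(\tau>0,\ s\ge1).
\end{equation}

Fix $s$ so large that $\theta N^{1/s}<1$, and let $M_n=\|R(X_n)\|_s$. We claim that $y_n=\kappa_nM_n$ is bounded. By the triangle inequality for resistances, $R(X_{n+1})$ is at most a sum of $N$ independent copies of $R(X_n)$. Thus $M_{n+1}\le NM_n$. The sum is also at most its largest term plus $N$ times its second largest term, so for $\varepsilon>0$,
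\[
M_{n+1}\le\Bigl(N^{1/s}+N\varepsilon+N\bigl(N^2\,\P(R(X_n)>\varepsilon M_n)\bigr)^{1/s}\Bigr)M_n.
\]
Choose $\varepsilon,\eta>0$ such that $\theta':=\theta(N^{1/s}+N\varepsilon+N(N^2\eta)^{1/s})<1$. If $\P(R(X_n)>\varepsilon M_n)\le\eta$, then $y_{n+1}\le\theta'y_n$.

Suppose instead that this probability exceeds $\eta$. A function on $V_0$ with oscillation $1$ has a gap of length at least $1/d$ in its range. By the Markov property, every $X\in\D$ therefore has a nonempty proper set $A$ with $X(\one_A)\le d^2/R(X)$. Thus Lemma~\ref{lem:cut} applies to
\[
\cA=\{A\mid X_n(\one_A)\le d^2/(\varepsilon M_n)\},
\]
with $2^{-d-1}\eta$ in place of $\eta$. Testing with the indicator of an isolating set gives $\P(\chi_{n+k}>\tau)\le u_k$ for $\tau=N^kd^2/(\varepsilon M_n)$. By \eqref{eq:chi} with exponent $1$, we get $\kappa_{n+k+1}\le d\tau+du_k\kappa_n$, and hence
\[
y_{n+k+1}\le d^3N^{2k+1}/\varepsilon+du_kN^{k+1}y_n.
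\]
Fix $k$, independently of $n$, such that $du_kN^{k+1}\le\theta'$. In both cases we have found $n'\in(n,n+k+1]$ with $y_{n'}\le C+\theta'y_n$. Since $y_{n+1}\le Ny_n$ always holds, the claim follows.

By \eqref{eq:basic} and Jensen's inequality, $\kappa_{n+1}\ge1/M_{n+1}\ge1/(NM_n)\ge c\kappa_n$. Now \eqref{eq:chi} with $\tau=B\kappa_n$ and Markov's inequality give
\[
\frac{\|\chi_{n+1}\|_s}{\kappa_{n+1}}\le CB+C\Bigl(\frac dB\Bigr)^{1/s}\frac{\|\chi_n\|_s}{\kappa_n}.
\]
Taking $B$ large shows that $\|\chi_n\|_s/\kappa_n$ is bounded. The assertion about $\Theta_n$ follows from \eqref{eq:basic}.
\end{proof}

The next lemma says that a cell sampled according to its energy has a nearly typical environment. It resembles the finite-energy property in percolation.

\begin{lemma}\label{lem:resample}
Let $0\le k\le n$, and let $F\ge0$ be a measurable function of the network of height $n-k$. The quadratic form $B(x)=\sum_{w\in W_k}F^wX^w(h_w)$ satisfies $\E\la B:Q\ra\le C\kappa_n\|F\|_2$.
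\end{lemma}
\begin{proof}
Condition on the first $k$ generations, and fix $x$ and $w\in W_k$. Let $\cX(f)=\sum_{v\in W_k}X^v(f_v)$. Replace the single form $X^w$ by $\tilde X=\kappa_{n-k}Q$, and let $\tilde h\in l(V_k)$ be the new minimizer with boundary values $x$. It is independent of the subnetwork at $w$. The function $g=h-\tilde h$ vanishes on $V_0$, so the two Euler equations give
\[
X^w(g_w)\le\cX(g)=(\tilde X-X^w)(\tilde h_w,g_w)\le2\bigl(\Theta^w\tilde X(\tilde h_w)X^w(g_w)\bigr)^{1/2}.
\]
The triangle inequality yields $X^w(h_w)\le9\Theta^w\tilde X(\tilde h_w)$. Exchanging the two networks, we also get $\tilde X(\tilde h_w)\le9\Theta^wX^w(h_w)$. By independence, for the conditional expectations,
\[
\E[F^wX^w(h_w)]\le9\,\E[\Theta_{n-k}F]\,\E[\tilde X(\tilde h_w)]\le81\,\frac{\E[\Theta_{n-k}F]}{\E[1/\Theta_{n-k}]}\,\E[X^w(h_w)].
\]
Sum over $w$, remove the conditioning, and use Lemma~\ref{lem:tight}. This gives
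\[
\E[B(x)]\le C\|F\|_2\,\E[X_n(x)]\le C\|F\|_2\kappa_nQ(x).
\]
Finally, $\la B:Q\ra$ is at most the sum of $B$ over a $Q$-orthonormal basis of $l(V_0)$ modulo constants.
\end{proof}

Let $\Lambda_n=\la Y_n:X_n\ra$ and $\lambda_n=1/\la X_n:Y_n\ra$. These are the best constants in $\lambda_nX_n\le Y_n\le\Lambda_nX_n$. By \eqref{eq:section} and Lemma~\ref{lem:resample} with $k=n$ and $F=\Lambda_0$, we have $\E[Y_n(\one_p)]\le C\kappa_n$. The same holds with $X$ and $Y$ exchanged. Applying Lemma~\ref{lem:tight} to both sequences, we conclude that
\begin{equation}\label{eq:ratio}
\sup_n\bigl(\|\Lambda_n\|_s+\|1/\lambda_n\|_s\bigr)<\infty\qquad\text{for every }s\ge1.
\end{equation}
We next show that a bound which holds with probability $1/2$ at many heights nearly holds, with high probability, at all later heights.

\begin{lemma}\label{lem:stop}
For each $\alpha\ge1$, there is $C$ such that the following hold for all $t>0$, all $n$, and all sets $J\subset\{0,\dots,n\}$ with $m\ge1$ elements.
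\begin{enumerate}
\item If $\P(\Lambda_j\le t)\ge1/2$ for all $j\in J$, then $\P(\Lambda_n>t+m^{-\alpha})\le Cm^{-\alpha}$.
\item If $\P(\lambda_j\ge t)\ge1/2$ for all $j\in J$, then $\P(\lambda_n<t-t^2m^{-\alpha})\le Cm^{-\alpha}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (2) follows from (1) with $X$ and $Y$ exchanged. For (1), we may assume that $m$ is large. Call a quantity \emph{negligible} if it is $O(m^{-\beta})$ for every $\beta$, uniformly in $t$, $n$, and $J$.

Choose $C_1\ge N$ with $N\kappa_j\le C_1\kappa_{j+1}$ for all $j$, and put $k=\lfloor\log m/(4\log C_1)\rfloor$. Select $j_1>\dots>j_{m'}$ in $J\cap[0,n-k]$ with consecutive differences greater than $k$ and $m'\ge(m-k)/(k+1)$. A word $w$ is \emph{good} if its height is some $j_i$ and $\Lambda^w\le t$. For a word $w$ of height $j_i$, let $\cA^w$ consist of all subsets of $V_0$ if $w$ is good, and of $\emptyset$ and $V_0$ otherwise. A word $v$ of height $j_i+k$ is \emph{regular} if the following hold, and \emph{irregular} otherwise:
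\begin{itemize}
\item in the subnetwork at $v$, each $p\in V_0$ is isolated by a set $U_p$ for these families;
\item $\Theta^w\le m^{1/8}$ for $w=v$ and for all descendants $w$ of $v$ of height $j_i$.
\end{itemize}
By Lemmas~\ref{lem:cut} and \ref{lem:tight}, the probability of being irregular is negligible.

Let $v$ be regular, and put $x'=h_v-\min h_v$ and $g=\sum_px'(p)\one_{U_p}$. Then $g$ has boundary values $x'$ and is constant on each descendant of height $j_i$ that is not good. Summing over the descendants of that height, we have
\[
\sum_wX^w(g_w)\le CN^km^{1/8}\kappa_{j_i}Q(x')\le CC_1^km^{1/4}X^v(x')\le Cm^{1/2}X^v(h_v).
\]
By \eqref{eq:orth} and the Cauchy--Schwarz inequality, the good descendants of height $j_i$ satisfy
\begin{equation}\label{eq:fraction}
\sum_{w\text{ good}}X^w(h_w)\ge cm^{-1/2}X^v(h_v).
\end{equation}

Form a section $\cC$ by stopping each path from the root at its first good or irregular word, or at its leaf if there is none. Apply \eqref{eq:fraction} successively for $i=1,\dots,m'$. The leaves in $\cC$ that are not good then have total $X$-energy at most
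\[
(1-cm^{-1/2})^{m'}X_n(x)\le e^{-m^{1/3}}X_n(x).
\]
Hence \eqref{eq:section} gives $Y_n(x)\le(t+me^{-m^{1/3}})X_n(x)+B(x)$ for all $x$, where
\[
B(x)=\sum_{v\text{ irregular}}\Lambda^vX^v(h_v)+\sum_{w\in W_n}\Lambda^w\one_{\{\Lambda^w>m\}}X^w(h_w).
\]
These sums involve at most $m+1$ heights. By Lemma~\ref{lem:resample}, \eqref{eq:ratio}, and H\"older's inequality, $\E\la B:Q\ra/\kappa_n$ is negligible. So is $\P(\Theta_n>m)$. Since
\[
\Lambda_n\le t+me^{-m^{1/3}}+\Theta_n\la B:Q\ra/\kappa_n,
\]
Markov's inequality completes the proof.
\end{proof}

The last lemma shows that an upper and a lower bound cannot both remain nearly sharp.

\begin{lemma}\label{lem:gap}
For each $C_*>1$, there are $\gamma,\delta\in(0,1/2)$ and integers $k_1,k_2\ge1$ with the following property. If $1/C_*\le a<b\le C_*$, $\P(\lambda_j<a)\le\delta$, and $\P(\Lambda_j>b)\le\delta$, then
\[
\P\bigl(\lambda_{j+k_1}\ge a+\gamma(b-a)\bigr)\ge\tfrac12\quad\text{or}\quad\P\bigl(\Lambda_{j+k_1+k_2}\le b-\gamma(b-a)\bigr)\ge\tfrac12.
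\]
\end{lemma}
\begin{proof}
Fix $B_0$ with $\P(\Theta_n>B_0)\le1/10$ for all $n$. Fix $k_2$ such that $(d+1)u_{k_2}\le1/10$ in Lemma~\ref{lem:cut} with $\eta=2^{-d-1}/5$. We shall choose $k_1$ large and $\gamma$ small, and then put $\delta=N^{-k_1-k_2}/20$. Write $\kappa=\kappa_{j+k_1}$ and $\varepsilon=\gamma+\theta^{k_1/4}$. The constants below do not depend on $k_1$ or $\gamma$.

Call the words of height $j$ \emph{base words}. For functions on the vertices of the base cells of a network, put
\[
\cX(f)=\sum_wX^w(f_w),\qquad \cD(f)=\sum_wD^w(f_w),\qquad D^w=\frac{Y^w-aX^w}{b-a},
\]
where $w$ runs over the base words. The corresponding $Y$-energy is $a\cX+(b-a)\cD$. At height $j+k_1$ or $j+k_1+k_2$, with probability at least $9/10$,
\begin{equation}\label{eq:base}
0\le D^w\le X^w\quad\text{for all base words }w.
\end{equation}
Assume that the first alternative of the lemma fails.

\emph{Step 1: a cut with small $\cD$-energy.} Consider the network of height $j+k_1$. For large $k_1$, Lemma~\ref{lem:tight} and a union bound show that, with probability at least $9/10$, all base words have $\Theta^w\le\theta^{-k_1/2}$. With probability at least $1/5$, this event occurs together with \eqref{eq:base}, $\Theta_{j+k_1}\le B_0$, and $\lambda_{j+k_1}<a+\gamma(b-a)$. In that case, choose $x$ with $\osc x=1$ and
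\[
Y_{j+k_1}(x)\le(a+\gamma(b-a))X_{j+k_1}(x).
\]
Let $z$ be the extension of $x$ that minimizes the $Y$-energy. Since $X_{j+k_1}(x)\le\cX(z)$, we obtain
\[
\cD(z)\le\gamma\cX(z),\qquad \cX(z)\le(b/a)X_{j+k_1}(x)\le C\kappa.
\]
As $\kappa\le\theta^{k_1}\kappa_j$, every base word satisfies $(\osc z_w)^2\le\Theta^w\cX(z)/\kappa_j\le C\theta^{k_1/2}$.

The range of $x$ has a gap of length $1/d$. Say that a base word $w$ \emph{crosses} $t$ if $\min z_w\le t\le\max z_w$. Averaging over $t$, we find $t_1$ in the first third of the gap and $t_2$ in its last third such that the words crossing $t_1$ or $t_2$ have
\[
\sum_wX^w(z_w)\le6d\,\cX(z)\max_w\osc z_w\le C\theta^{k_1/4}\kappa.
\]
Let $g=0\vee\frac{z-t_1}{t_2-t_1}\wedge1$. Its boundary values are $\one_A$ for a nonempty proper set $A$. On a crossing word, the Markov property gives $D^w(g_w)\le X^w(g_w)\le9d^2X^w(z_w)$. On any other word, $g_w$ is an affine function of $z_w$ with slope at most $3d$, so $D^w(g_w)\le9d^2D^w(z_w)$. Thus, for a constant $C_2$,
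\begin{equation}\label{eq:g}
g|_{V_0}=\one_A,\qquad\cX(g)\le C_2\kappa,\qquad\cD(g)\le C_2\varepsilon\kappa.
\end{equation}
Let $\cA$ be the family of all $A\subset V_0$ for which some $g$ satisfies \eqref{eq:g}. It contains $\emptyset$, is closed under complements, and has a $\G$-invariant law. We have shown that $\P(A\in\cA)\ge2^{-d-1}/5$ for some nonempty proper $A$.

\emph{Step 2: orthogonality.} Consider the network of height $n=j+k_1+k_2$. With probability at least $7/10$, \eqref{eq:base} holds, $\Theta_n\le B_0$, and every $p\in V_0$ is isolated for the families $\cA^v$, $v\in W_{k_2}$. On this event, we can glue the functions in \eqref{eq:g} to extend each $\one_p$. Taking linear combinations, we see that each $x$ with $\min x=0$ and $\max x=1$ has an extension $g$ with
\[
\cX(g)\le CN^{k_2}\kappa,\qquad\cD(g)\le CN^{k_2}\varepsilon\kappa.
\]
Suppose that $Y_n(x)>(b-\gamma(b-a))X_n(x)$ for such an $x$. The $X$-minimizer $h$ has $Y$-energy at least $Y_n(x)$. Therefore $(\cX-\cD)(h)\le\gamma\cX(h)=\gamma X_n(x)$. Both $\cD$ and $\cX-\cD$ are nonnegative, so \eqref{eq:orth} gives
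\[
X_n(x)=\cD(h,g)+(\cX-\cD)(h,g)\le X_n(x)^{1/2}\bigl(\cD(g)^{1/2}+(\gamma\cX(g))^{1/2}\bigr).
\]
Hence $X_n(x)\le CN^{k_2}\varepsilon\kappa$. On the other hand, $X_n(x)\ge\kappa_n/B_0\ge c^{k_2}\kappa/B_0$. These bounds are incompatible when $k_1$ is large and $\gamma$ is small. So $\Lambda_n\le b-\gamma(b-a)$ with probability at least $7/10$.
\end{proof}

\section{Proof of the main results}
The lemmas combine to show that any two admissible networks become proportional.

\begin{proposition}\label{prop:sync}
For each pair $(X_0,Y_0)$ as in Section~3, there is a constant $t>0$ such that, for all $s,\alpha\ge1$,
\[
\|\Lambda_n-t\|_s+\|\lambda_n-t\|_s=O(n^{-\alpha}).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:ratio} and Lemma~\ref{lem:stop}, there is $C_*>1$ such that $\P(\Lambda_j>C_*)$ and $\P(\lambda_j<1/C_*)$ tend to $0$. Take $\gamma,\delta,k_1,k_2$ from Lemma~\ref{lem:gap}, and fix $\alpha$. We construct nested intervals $[a_i,b_i]$ of length $\ell_i=(1-\gamma/2)^i\ell_0$ and integers $n_i$ such that
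\begin{equation}\label{eq:ind}
\P(\lambda_j<a_i)\le\delta,\qquad\P(\Lambda_j>b_i)\le\delta\qquad\text{for all }j\ge n_i.
\end{equation}
Start with $[a_0,b_0]=[1/C_*,C_*]$ and a large $n_0$. Given step $i$, put $m=\lceil B\ell_i^{-1/\alpha}\rceil$, where $B$ is a large constant. One of the alternatives in Lemma~\ref{lem:gap} holds for at least $m$ values of $j\in[n_i,n_i+2m)$. By Lemma~\ref{lem:stop}, we can move the corresponding endpoint inward by $\gamma\ell_i/2$ and retain \eqref{eq:ind} with $n_{i+1}=n_i+2m+k_1+k_2$.

The construction gives $n_i\le C\ell_i^{-1/\alpha}$. Let $t$ be the common point of the intervals. For large $n$, take the largest $i$ with $n_i\le n/2$. Then $\ell_i\le Cn^{-\alpha}$. Lemma~\ref{lem:stop}, applied to the integers in $[n/2,n]$, yields
\[
\P\bigl(|\Lambda_n-t|+|\lambda_n-t|>Cn^{-\alpha}\bigr)\le Cn^{-\alpha}.
\]
In particular, $t$ is the limit of $\Lambda_n$ in probability and does not depend on $\alpha$. Since $\alpha$ is arbitrary, \eqref{eq:ratio} and H\"older's inequality give the assertion.
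\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:res}]
(1) Apply Proposition~\ref{prop:sync} to $(X_0,Y_0)=(Q,Q_1)$, for which $(X_n,Y_n)$ has the law of $(Q_n,Q_{n+1})$. Put $\rho=1/t$. Then
\[
(\rho\lambda_n)\,\rho^nQ_n\le\rho^{n+1}Q_{n+1}\le(\rho\Lambda_n)\,\rho^nQ_n.
\]
By the Borel--Cantelli lemma, both factors are almost surely $1+O(n^{-\alpha})$ for every $\alpha$. Hence $\rho^nQ_n$ converges to an element $Q_\infty$ of $\D$ at the stated rate. Comparison with Lemma~\ref{lem:tight} shows that $\kappa_n\asymp\rho^{-n}$, and so $\rho\ge1/\theta$.

Let $\phi_n=\la\rho^nQ_n:Q\ra$. Its moments are bounded in $n$, and $\sup_n\phi_n\le1+\sum_n|\rho\Lambda_n-1|\phi_n$. The ratio $\la Q:\rho^nQ_n\ra$ satisfies the same bound with $1/(\rho\lambda_n)$ in place of $\rho\Lambda_n$. By Proposition~\ref{prop:sync} and \eqref{eq:ratio},
\begin{equation}\label{eq:star}
\Theta_*:=\sup_n\max\{\la\rho^nQ_n:Q\ra,\la Q:\rho^nQ_n\ra\}\quad\text{has finite moments of all orders.}
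\end{equation}
Thus $Q_\infty$ is admissible.

A shortest chain of cells of a pattern joining two corners avoids the other corner cells, because the neighbors of a corner cell meet one another. So the largest expected resistance between two given points of $V_0$ grows by a factor of at most $\bar N-1$ from $Q_n$ to $Q_{n+1}$. This quantity is comparable to $\rho^n$ by \eqref{eq:star}, which proves $\rho\le\bar N-1$.

(2) The convergence follows from Proposition~\ref{prop:sync} for the pair $(Q,X_0)$. If $\rho'X_1$ has the law of $X_0$, then so does $\rho'^nX_n$ for every $n$. Hence $\rho'=\rho$, and $X_0$ has the law of $cQ_\infty$. Conversely, $Q_{n+1}$ is the trace of the forms $Q_n^w$, $w\in W_1$, and the trace is continuous. Therefore
\begin{equation}\label{eq:fixed}
Q_\infty\text{ is the trace of the forms }\rho Q_\infty^w,\ w\in W_1.
\end{equation}

(3) By symmetry, $\E[Q_n]$ is a multiple of $Q$. Testing $Q_{n+1}$ with the minimizer for $Q_1$, which depends only on $L_\emptyset$, gives $\E[Q_{n+1}]\le\E[r^{(L_\emptyset)}]\,\E[Q_n]$. Let $X^*$ denote the form dual to $X\in\D$, defined on boundary currents with sum zero. Then $\E[Q_n^*]$ is a multiple of $Q^*$. Thomson's principle, with the currents of the network $G_1$ as boundary currents of the cells, gives $\E[Q^*_{n+1}]\le\E[1/r^{(L_\emptyset)}]\,\E[Q_n^*]$. Now use \eqref{eq:star}.
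\end{proof}

Let $\Sigma$ be the space of infinite words whose prefixes lie in the sets $W_n$. Let $\Sigma_w$ be its cylinders and $\pi\colon\Sigma\to K$ the coding map. Each point of $K\setminus V_*$ has one preimage, and each point of $V_*$ has at most $d+1$.

\begin{proof}[Proof of Theorem~\ref{th:walk}]
By \eqref{eq:fixed}, $\cE^{(k)}$ is the trace of $\cE^{(k+1)}$ on $V_k$. In particular, $\cE(f)$ is an increasing limit, defined for every $f\in l(V_*)$. Put $\cE_n(f)=\rho^n\sum_{w\in W_n}Q(f_w)$, whose resistance metric is $\mathcal R_n$.

By \eqref{eq:star} and the Borel--Cantelli lemma, almost surely $\Theta_*^v\le C\rho^{j/2}$ for all $j$ and $v\in W_j$. Here and in the rest of this proof, $C$ may depend on $L$. For $v\in W_j$ and $j\le n$, we get
\[
(\osc f_v)^2\le\Theta^v_*\rho^{-j}\cE_n(f)\le C\rho^{-j/2}\cE_n(f).
\]
Any two vertices of the children of a cell are joined by a chain of at most $N$ children. Summing over generations, we obtain, for $w\in W_k$ and $k\le n$,
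\begin{equation}\label{eq:osc}
(f(z)-f(z'))^2\le C\rho^{-k/2}\cE_n(f)\qquad(z,z'\in V_n\cap\psi_w(\Delta)).
\end{equation}
The same estimate holds for $\cE$ on $V_*$.

The cells of generation $k$ containing a given point cover a neighborhood of it in $K$. Thus functions of finite energy on $V_*$ extend continuously to $K$, and $\mathcal R$ is continuous on $K\times K$. A function is \emph{$k$-harmonic} if it minimizes $\cE$ given its values on $V_k$. Such functions separate points, since distinct points eventually lie in disjoint cells. Hence $\mathcal R$ is a metric inducing the Euclidean topology, and $K$ is the $\mathcal R$-completion of $V_*$. The theory of compatible networks \cite[Chapter~2]{Ki} now shows that $(\cE,\cF)$ is a resistance form on $K$, and a regular Dirichlet form for every finite measure of full support. It is strongly local because the cells shrink to points.

For fixed $k$, the trace of $\cE_n$ on $V_k$ is $\rho^n\sum_{w\in W_k}Q^w_{n-k}(f_w)$, which converges to $\cE^{(k)}(f)$. So $\mathcal R_n\to\mathcal R$ on $V_k\times V_k$. Together with \eqref{eq:osc}, this proves (2).

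By the Kesten--Stigum theorem \cite[Chapter~12]{LP}, the limit $Z=\lim_n\bar N^{-n}\#W_n$ is almost surely positive and has mean $1$. The formula $\tilde\mu(\Sigma_w)=\bar N^{-k}Z^w$, $w\in W_k$, defines a measure on $\Sigma$. The measure $\mu_n$ spreads mass $\bar N^{-n}$ evenly over the vertices of each cell of generation $n$. Therefore $\mu_n\to\mu:=\pi_*\tilde\mu$ weakly, and (1) follows.

For (3), we use Croydon's theorem \cite[Theorem~1.2 and Section~7]{Cr}. Consider pointed compact resistance metric spaces with finite measures of full support and continuous maps into $\R^d$. If they converge in the spatial Gromov--Hausdorff--Prokhorov topology, then the images of the associated processes converge in law. Here that convergence follows from (1) and (2), using the correspondence that pairs points of $V_n$ and $K$ lying in a common cell of generation $n$. The process of $\cE_n$ on $L^2(V_n,\mu_n)$ is the simple random walk jumping at the constant rate $d(d+1)(\rho\bar N)^n$. The limit is continuous, so the law of large numbers for the Poisson clock gives the statement in discrete time.
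\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sing}]
For $f\in\cF$, define a measure $\Gamma_f$ on $\Sigma$ by
\[
\Gamma_f(\Sigma_w)=2\lim_{k\to\infty}\rho^k\sum_{v\in W_k,\ v\text{ extends }w}Q_\infty^v(f_v).
\]
If $c_{zz'}$ are the conductances of $\cE^{(k)}$, then
\[
2\cE^{(k)}(f,fg)-\cE^{(k)}(f^2,g)=\sum_{\{z,z'\}}c_{zz'}(f(z)-f(z'))^2(g(z)+g(z')).
\]
Letting $k\to\infty$ gives $\mu_{\la f\ra}=\pi_*\Gamma_f$. In the same way, we lift the canonical energy measures to measures $\Gamma^\can_g$ on $\Sigma$. We also regard $\mu_q$ as a measure on $\Sigma$.

\emph{Step 1: energy in a corner.} Let $h$ be a nonconstant $0$-harmonic function, and put $I_p=Q_\infty(h|_{V_0},\one_p)$ and $I=\sum_p|I_p|>0$. For every $k$, the $I_p$ are the boundary currents of $h$ in the network $\cE^{(k)}$. Let $p(k)\in W_k$ be the word whose cell contains $p$. For $w\in W_k$, we claim that
\begin{equation}\label{eq:corner}
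\Gamma_h(\Sigma_{p(k)})\ge\frac{2I_p^2\,\rho^{-k}}{Q_\infty^{p(k)}(\one_p)},\qquad\Gamma_h(\Sigma_w)\le CI^2\rho^{-k}R(Q_\infty^w).
\end{equation}
The first inequality is the Cauchy--Schwarz inequality applied to $I_p=\rho^kQ^{p(k)}_\infty(h_{p(k)},\one_p)$. For the second, the currents across a level of $h$ all have the same direction, so no edge carries more than $I$. The energy $e=\rho^kQ^w_\infty(h_w)$ thus satisfies $e\le CI\osc h_w$, while $(\osc h_w)^2\le\rho^{-k}R(Q^w_\infty)e$. This proves the claim. In particular, $\Gamma_h$ has no atoms. The same argument applies to the canonical form, with $r_w$ in place of $\rho^{-k}$ and $Q$ in place of $Q_\infty^w$.

\emph{Step 2: the measures are not proportional.} Let $\cH(L)$ be the set of the measures $\Gamma_h$, normalized to mass $1$, where $h$ is nonconstant and $0$-harmonic. Let $\cM(L)$ be one of the following sets: the normalization of $\tilde\mu$; the normalizations of $\Gamma^\can_g$ for nonconstant canonical $0$-harmonic $g$; or $\{\mu_q\}$. We show that $\cH(L)\cap\cM(L)=\emptyset$ almost surely. Since $L^{p(k)}$ has the law of $L$, almost surely $\Theta_*^{p(k)}\le k^2$ and $Z^{p(k)}\le k^2$ for all $p$ and all large $k$. Given $h$, fix $p$ with $I_p\ne0$.

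If $\Gamma_h$ is proportional to $\tilde\mu$, then \eqref{eq:corner} gives $(\bar N/\rho)^k=O(k^4)$. This contradicts $\rho<\bar N$.

Suppose that $\Gamma_h$ is proportional to $\Gamma_g^\can$, and fix a corner $p'$ at which $g$ has nonzero current. The sequences $S^p_k=\log(\rho^kr_{p(k)})$, $p\in V_0$, are random walks with a common bounded, nonconstant step distribution. By \eqref{eq:corner} and its canonical version, $S^p_k\ge-O(\log k)$ and $S_k^{p'}\le O(\log k)$. By the law of the iterated logarithm, the first bound fails almost surely if the mean step is nonpositive, and the second fails if it is nonnegative.

Suppose that $\Gamma_h$ is proportional to $\mu_q$. By \eqref{eq:corner}, the random walk $\log(\rho^k\mu_q(\Sigma_{p(k)}))$ is $O(\log k)$. Outside a null event, this forces its steps to be identically zero. Then \eqref{eq:corner} gives $\inf_kQ_\infty^{p(k)}(\one_p)>0$. We show that this infimum is almost surely zero. Let $\nu\in T$ minimize $r^{(\nu)}$. By Theorem~\ref{th:res}(3), $\rho r^{(\nu)}<1$. Condition on the event, of positive probability, that the first $j$ generations all have level $\nu$. By \eqref{eq:fixed} and the test function argument for Theorem~\ref{th:res}(3), the conditional mean of $Q_\infty(\one_p)$ is at most $C(\rho r^{(\nu)})^j$. Hence $\P(Q_\infty(\one_p)<\varepsilon)>0$ for every $\varepsilon>0$. The sequence $Q_\infty^{p(k)}(\one_p)$ is stationary and ergodic, being a factor of the i.i.d.\ sequence formed by $L_{p(k)}$ and the environments of the siblings of $p(k+1)$. Its infimum is therefore zero.

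\emph{Step 3: singularity for harmonic functions.} For finite measures $\Gamma,\zeta$ on $\Sigma$, put
\[
H_k(\Gamma,\zeta)=\sum_{w\in W_k}\sqrt{\Gamma(\Sigma_w)\zeta(\Sigma_w)}.
\]
This is nonincreasing in $k$, and $H_k\to0$ implies $\Gamma\perp\zeta$. For distinct probability measures, $H_k<1$ for some $k$. The sets $\cH(L)$ and $\cM(L)$ are compact for convergence on cylinders, being parametrized by a sphere of boundary values or by a point. By Step 2 and compactness, the events
\[
\cB_k=\bigl\{H_k(\Gamma,\zeta)>1-1/k\text{ for some }\Gamma\in\cH(L),\ \zeta\in\cM(L)\bigr\}
\]
decrease to a null event.

Let $\zeta$ be $\tilde\mu$, $\mu_q$, or $\Gamma_g^\can$ for a canonical $0$-harmonic function $g$ with fixed boundary values. Let $D_{n,k}$ be the union of the $\Sigma_w$ with $w\in W_n$ and $L^w\in\cB_k$. Conditioning $\Gamma_h$ and $\zeta$ on a cylinder $\Sigma_w$ of positive mass produces elements of $\cH(L^w)$ and $\cM(L^w)$. Writing $H_n=H_n(\Gamma_h,\zeta)$, we therefore have
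\begin{equation}\label{eq:hell}
H_n\le k(H_n-H_{n+k})+\bigl(\Gamma_h(\Sigma)\,\zeta(D_{n,k})\bigr)^{1/2}.
\end{equation}
For $\zeta=\tilde\mu$, the expectation of $\zeta(D_{n,k})$ is $\E[Z\one_{\cB_k}]$. In the other two cases it is $\zeta(\Sigma)\P(\cB_k)$, because $\zeta(\Sigma_w)$ depends only on the patterns of the proper prefixes of $w$. By Fatou's lemma, $\inf_k\liminf_n\zeta(D_{n,k})=0$ almost surely. Letting $n\to\infty$ in \eqref{eq:hell} gives $\lim_nH_n=0$. Thus, almost surely, $\Gamma_h\perp\zeta$ for all $0$-harmonic $h$.

\emph{Step 4: general functions.} Apply Step 3 to every $L^w$, letting the boundary values of $g$ run over a basis. This gives the required singularities on $\Sigma$ for all $k$-harmonic functions. If $f\in\cF$ and $f_k$ is the $k$-harmonic function agreeing with $f$ on $V_k$, then $\cE(f-f_k)=\cE(f)-\cE^{(k)}(f)\to0$. For every Borel set $A$,
\[
\bigl|\Gamma_f(A)^{1/2}-\Gamma_{f_k}(A)^{1/2}\bigr|\le(2\cE(f-f_k))^{1/2}.
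\]
The same holds for the canonical form. Singularity and the absence of atoms therefore pass to all $f\in\cF$, and singularity passes to all $g\in\cF^\can$. Finally, $\pi$ is injective outside the countable set $\pi^{-1}(V_*)$, which is $\Gamma_f$-null. So the images under $\pi$ are mutually singular as well.
\end{proof}

\section{Concluding remarks}
\begin{enumerate}
\item Section~3 and Proposition~\ref{prop:sync} use only the combinatorics of the cells, together with (S) and (I). The essential features are that cells meet at single vertices and that each boundary point lies in a cell of its own. Lemma~\ref{lem:cut} depends on this, and our arguments do not apply to infinitely ramified sets.
\item Condition (I) can fail when $d\ge3$. For $d=3$ and the levels $T=\{2,4\}$, a set of vertices that meets every cell in an even number of points also meets $V_0$ in an even number of points. To see this, sum over the cells $y$ with the multinomial coefficients $\binom{\nu-1}{y}$ as weights. We do not know whether the theorems hold in such cases.
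\item The constant $\rho$ is characterized by Theorem~\ref{th:res}(2), but we have no formula for it. It would be interesting to determine the Hausdorff dimension of the energy measures and to obtain sharp heat kernel estimates for the limit diffusion.
\end{enumerate}

\end{document}
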